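\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tcov}{\tau_{\rm cov}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\title{The Sharp Lower Tail for the Cover Time of a General Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a simple random walk on an arbitrary connected graph with $n$ vertices and study the probability that it visits all of them within $tn$ steps. Dubroff and Kahn, proving a conjecture of Benjamini, showed that for fixed $t$ this probability is exponentially small in $n$. We show that the optimal exponential rate is $(1+o(1))\rme^{-t}$ as $t\to\infty$, so that the complete graph is asymptotically extremal. The bound is uniform in $t$. In particular, for $\gamma\in(0,1)$ the largest probability of covering an $n$-vertex graph in $\gamma n\log n$ steps is $\exp(-(1+o(1))n^{1-\gamma})$. The results extend to reversible Markov chains. The proof compares the walk with a massive Gaussian free field that stays positive, and recovers what this comparison loses by a coupon collector argument.
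\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Results}
\label{s:1}

Let $P$ be an irreducible transition matrix on a set $V$ of size $n\geq2$, reversible with respect to a probability measure $\pi$. Let $(X_k:k\geq0)$ be the corresponding chain, and write $\bbP_a$ for its law when $X_0=a$. The main example is the simple random walk on a connected simple graph. The cover time is
\begin{equation}
\tcov:=\min\big\{k\geq0:\ \{X_0,\dots,X_k\}=V\big\}\,.
\end{equation}

We ask how likely it can be that $\tcov$ is unusually small. For $t>0$, let $p_n(t)$ be the maximum of $\bbP_a(\tcov\leq tn)$ over the simple random walks on all connected simple graphs with $n$ vertices, and over all starting points $a$. Set
\begin{equation}
\alpha(t):=\liminf_{n\to\infty}\Big(-\frac1n\log p_n(t)\Big)\,.
\end{equation}
Benjamini conjectured, and Dubroff and Kahn~\cite{DK} proved, that $\alpha(t)>0$ for every $t$. This leaves two questions: how large is $\alpha(t)$, and what happens when $t$ grows with $n$?

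On the complete graph, covering is the coupon collector problem, and for large $t$ the probability is roughly $\exp(-n\rme^{-t})$. Our main theorem shows that no graph does substantially better.

\begin{mainthm}
\label{t:1}
There is a universal constant $t_0>1$ such that for every chain as above, every $a\in V$ and every $t\geq t_0$,
\begin{equation}
\label{e:main}
\bbP_a\big(\tcov\leq tn\big)\leq\frac{n^2}{\sqrt{\pi(a)}}\,
\exp\Big(-\big(1-t^{-1/40}\big)\,n\rme^{-t}\Big)\,.
\end{equation}
\end{mainthm}

On a simple graph $\pi(a)\geq n^{-2}$, so the prefactor is at most $n^3$. This gives an asymptotic answer to both questions.

\begin{maincor}
\label{c:2}
As $t\to\infty$,
\begin{equation}
\alpha(t)=(1+o(1))\,\rme^{-t}\,.
\end{equation}
Moreover, if $t_n\to\infty$ and $n\rme^{-t_n}/\log n\to\infty$, then $-\log p_n(t_n)=(1+o(1))\,n\rme^{-t_n}$. In particular, for every $\gamma\in(0,1)$,
\begin{equation}
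\label{e:gamma}
p_n(\gamma\log n)=\exp\big(-(1+o(1))\,n^{1-\gamma}\big)\,.
\end{equation}
\end{maincor}

At the upper end of the range of $t$ we obtain a lower bound on the cover time itself, valid for every graph and every starting point.

\begin{maincor}
\label{c:3}
For all large $n$, the simple random walk on any connected simple graph with $n$ vertices satisfies, for all $a\in V$,
\begin{equation}
\bbP_a\big(\tcov\leq n\log n-n\log\log n-2n\big)\leq n^{-4}\,.
\end{equation}
\end{maincor}

\noindent{\bf Remarks.}

\noindent
1. The left hand side of~\eqref{e:main} increases with $t$. Hence~\eqref{e:main} holds for all $t>0$ if $1-t^{-1/40}$ is replaced by a small universal constant. This contains the theorem of~\cite{DK}, which we do not use. Neither $t_0$ nor the exponent $1/40$ has been optimized.

\noindent
2. Some dependence on $\pi(a)$ is necessary. On a path whose $i$-th edge has conductance $n^i$, the walk started at the light end covers in $n-1$ steps with probability at least $1/\rme$. Reversibility is also necessary, as the directed cycle shows.

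\noindent
3. The complete graph is not extremal for every $t$. At $t=1$ it gives probability $\rme^{-n+o(n)}$, while the cycle gives at least $2^{-n}$. We do not decide whether $\alpha(t)$ is \emph{exactly} the coupon collector rate for all large $t$.

\subsection{Discussion and related works}

Aldous~\cite{Aldous} showed that the mean cover time of a stationary reversible chain is at least of order $n\log n$. Feige~\cite{Feige} proved the sharp bound $(1-o(1))n\log n$ for graphs, from any starting point. Corollary~\ref{c:3} is a quantitative version of the latter which holds with high probability.

Exponential bounds at linear times were first obtained by Benjamini, Gurel-Gurevich and Morris~\cite{BGM}, with a rate that depends on the maximal degree. Yehudayoff~\cite{Y} treated trees, and Dubroff and Kahn~\cite{DK} all simple graphs. These works show that the rate is positive. As far as we know, no bound of the correct order in $t$ was available for general graphs, nor a stretched exponential bound such as~\eqref{e:gamma}. Precise lower tails are known for particular graphs, notably tori in dimension two~\cite{CGPV} and higher~\cite{LSX}.

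The relation between cover times and the discrete Gaussian free field (DGFF) on general graphs is due to Ding, Lee and Peres~\cite{DLP}. Zhai~\cite{Zhai}, building on work of Lupu~\cite{Lupu}, showed that covering forces a shifted field to be positive, and deduced exponential concentration. The exponent in his inequality is governed by the ratio of the mean cover time to the maximal hitting time. This ratio is $O(\log n)$, so the resulting lower tail bounds are at best polynomially small.

Our starting point is the work of Cortines, Louidor and Saglietti~\cite{CLS} on the binary tree. They compare the unvisited leaves with the minima of the DGFF through the isomorphism theorem. Only a small fraction of the unvisited leaves shows up among these minima, so the field falls short of the true cover time by a lower order term. They therefore use the field to find the structure of the unvisited set, and finish with a coupon collector problem for a Poisson process of excursions. The method has since given the limit law for wired planar domains~\cite{LS}. For the two dimensional torus see~\cite{DRZ,Zhou}.

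We use the same division of labor for large deviations on an arbitrary graph. The two stages in~\cite{CLS} are consecutive intervals of time. Here they correspond to a splitting of space.

Several other ingredients are borrowed. Killing the walk at a geometric time was used for multiple walks in~\cite{RSS,HS}, and combined there with the DGFF by Hermon and Sousi. Our form of the isomorphism is that of Brydges, Fr\"ohlich and Spencer~\cite{BFS} and Dynkin~\cite{Dynkin}, refined by the random current description of crossing numbers~\cite{Werner,LW}. The treatment of parity is a version of the coupling between even subgraphs and the FK--Ising model~\cite{GJ,LW}. Splitting the field in two to study its positivity is familiar from entropic repulsion~\cite{BDZ}.

\subsection{Proof outline}

Put $\eps=\rme^{-t}$ and $h=\sqrt{2t}$, and kill the walk with probability $\eps$ at each step. Surviving for $tn$ steps costs about $\exp(-t\eps n)$. It is therefore enough to show that the killed walk covers $V$ with probability at most $\exp(-(t+1-o(1))\eps n)$.

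\subsubsection{Step A: the field}
By the isomorphism, this probability is bounded, up to a prefactor as in~\eqref{e:main}, by the probability that a massive DGFF $\psi$ is positive everywhere. Each $\psi_x$ contains a local noise of variance at least one. To stay positive, the field must therefore lift its slowly varying part almost to height $h$, and this costs $\exp(-(t-O(\log t))\eps n)$.

The error $\log t$ is real. On the complete graph a vertex is unvisited with probability about $\rme^{-t}$, while a standard Gaussian is below $-h$ with probability only of order $\rme^{-t}/\sqrt t$. This is the analog of the thinning in~\cite{CLS}.

The estimate still gives more than we need, unless most vertices look locally like those of a regular graph of large degree. In that case we find a small set $B$, the \emph{skeleton}, from which excursions are short.

\subsubsection{Step B: the coupon collector}
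We then apply the isomorphism on $B$ only. Given $\psi$ on $B$, the excursions of the walk from $B$ are contained in a Poisson process, subject to one parity constraint at each vertex of $B$. We remove these constraints by giving away a spanning tree of excursions, which visits few vertices.

What remains is a coupon collector problem. A vertex $x$ is missed with probability at least $\exp(-m_x^2/2)$, where $m$ is the conditional mean of $\psi$ given its values on $B$. This no longer has the factor $1/\sqrt t$. Linearizing in $m$ around $h$ leaves a one dimensional Gaussian integral, which yields the exponent $t+1$.

\subsection{Organization of the paper}
Section~\ref{s:2} states three key theorems and deduces the main results from them. Section~\ref{s:3} lists the auxiliary tools, two of which are proved in Appendix~\ref{s:A}. The comparison with the field is established in Section~\ref{s:4}. Steps A and B occupy Sections~\ref{s:5} and~\ref{s:6}.

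\section{Top-level proofs}
\label{s:2}

\subsection{General notation}
Throughout, $t$ is larger than a sufficiently large universal constant, and
\begin{equation}
\eps:=\rme^{-t}\,,\qquad h:=\sqrt{2t}\,,\qquad\delta:=t^{-1/32}\,,\qquad K:=30\log t\,.
\end{equation}
We assume that $\eps n\geq1$, since otherwise the right hand side of~\eqref{e:main} exceeds one.

A quantity is \emph{negligible} if it is at most $C\exp(-ct^2\eps n)$ for universal $C,c>0$. For example, $\exp(-cn/t^{10})$ is negligible. For $t$ large, a negligible quantity is at most $\exp(-(t+1)\eps n)$.

We write $|\cdot|$ for the Euclidean norm of a vector and for the size of a set, and $s_\pm:=\max(\pm s,0)$. Sets in subscripts denote restrictions of vectors and matrices, except that $\one_U$ is the indicator of $U$ and $\one:=\one_V$. Inequalities between vectors are coordinatewise.

Define
\begin{equation}
A(x,y):=(1-\eps)\sqrt{\pi(x)/\pi(y)}\,P(x,y)\,,\qquad G:=(I-A)^{-1}\,.
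\end{equation}
The matrix $A$ is symmetric, has nonnegative entries, and has operator norm $1-\eps$. Thus $G$ is positive definite with norm $1/\eps$. Let $\psi=(\psi_x:x\in V)$ be the centered Gaussian vector with covariance $G$. Up to a rescaling of each coordinate, it is the DGFF of the killed chain.

A path $\gamma=(\gamma_0,\dots,\gamma_k)$, $k\geq0$, has weight $w(\gamma):=\prod_{i<k}A(\gamma_i,\gamma_{i+1})$. Let $W(a,b)$ be the total weight of the paths from $a$ to $b$ which cover $V$. Then
\begin{equation}
\label{e:laplace}
\bbE_a(1-\eps)^{\tcov}=\sum_{k\geq0}\eps(1-\eps)^k\,\bbP_a(\tcov\leq k)
=\eps\sum_{b\in V}\sqrt{\frac{\pi(b)}{\pi(a)}}\;W(a,b)\,.
\end{equation}
From now on $a$ and $b$ are fixed.

\subsection{Proof of Theorem~\ref{t:1}}
We begin with the comparison between the walk and the field. Let $\bbQ$ be the finite measure under which a path $\gamma$ from $a$ to $b$ is chosen with weight $w(\gamma)$, together with the following variables. Each visit of $\gamma$ to a vertex, including the first and the last, receives an independent mean one exponential variable. The sum of these variables at $x$ is the local time $L_x$. With $\psi'$ an independent copy of $\psi$, set
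\begin{equation}
R_x:=\sqrt{2L_x+(\psi'_x)^2}\,.
\end{equation}

Let $B\subseteq V$ contain $a$ and $b$, and put $S:=V\setminus B$. Consider the paths with at least one step whose two endpoints are in $B$ and whose other vertices are in $S$. An \emph{excursion} is a class $e$ of such paths modulo reversal, so it has one or two elements. We denote its endpoints by $e^-,e^+$, and the set of all excursions by $\cE$. For $\rho\in\bbR^B$ let
\begin{equation}
\label{e:J}
J_e(\rho):=\tfrac12\,\rho_{e^-}\rho_{e^+}\sum_{\gamma\in e}w(\gamma)\,.
\end{equation}

A finite multiset $N$ of excursions is a multigraph on $B$. We write $\partial N$ for its set of vertices of odd degree, with loops counted twice. We say that $N$ \emph{connects} $B$ if this multigraph is connected. We say that $N$ \emph{covers} $U\subseteq S$ if each vertex of $U$ lies on some excursion in $N$. For $\rho>0$, let $N$ be a Poisson process on $\cE$ with intensity $J(\rho)$ under $\bbP^\rho$, and define
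\begin{equation}
q_B(\rho):=2^{|B|-1}\,\bbP^\rho\big(\partial N=\{a\}\triangle\{b\},\ N\text{ connects }B,\ N\text{ covers }S\big)\,.
\end{equation}

\begin{thm}[Comparison]
\label{t:C}
For every $B\subseteq V$ containing $a$ and $b$ we have $q_B\leq1$. Moreover, for every measurable $F\geq0$,
\begin{equation}
\label{e:comp}
\bbQ\big(F(R_B)\,;\,\gamma\text{ covers }V\big)\leq
2\,\bbE\big(\psi_a\psi_b\,F(\psi_B)\,q_B(\psi_B)\,;\,\psi_B>0\big)\,.
\end{equation}
\end{thm}

Next we describe the sets $B$ to which this will be applied. Call $B$ a \emph{skeleton} if $a,b\in B$, $|B|\leq3\delta n$, and there is $Y\subseteq B$ with $|Y|\leq\delta^6n$ such that every $x\in V\setminus Y$ satisfies
\begin{equation}
\label{e:skel}
\max_yA(x,y)\leq\delta^4\,,\qquad(A\one_B)_x\geq\delta/2\,,\qquad(A\one_S)_x\leq1-\delta/4\,.
\end{equation}

Let $G^S:=(I-A_{SS})^{-1}$. For $\rho\in\bbR^B$, let $H\rho\in\bbR^V$ equal $\rho$ on $B$ and $G^SA_{SB}\,\rho$ on $S$. For $v\in\bbR^V$ we write $Hv$ for $Hv_B$. Since $\psi$ has precision matrix $I-A$,
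\begin{equation}
\label{e:cond}
H\psi=\bbE(\psi\,|\,\psi_B)\,.
\end{equation}

The tangent to $s\mapsto\rme^{t-s^2/2}$ at $s=h$, and a truncation of it, are
\begin{equation}
g(s):=1+h^2-hs\,,\qquad f(s):=\min\big(g(s)_+,K\big)\,.
\end{equation}
Call $\rho\in(0,\infty)^B$ \emph{good} if
\begin{equation}
\label{e:good}
\big|\{x\in B:\rho_x<h/2\}\big|\leq\delta^6n
\qquad\text{and}\qquad
\sum_{x\in V}(f-g)\big((H\rho)_x\big)\geq-\delta n\,.
\end{equation}
The two steps of the outline take the following form.

\begin{thm}[Step A]
\label{t:A}
At least one of the following holds.
\begin{itemize}
\item[(i)] $\bbP(\psi>0)\leq2\exp(-(t+1)\eps n)$.
\item[(ii)] There is a skeleton $B$ for which $\bbP(\psi>0,\ \psi_B\text{ is not good})$ is negligible.
\end{itemize}
\end{thm}

\begin{thm}[Step B]
\label{t:B}
If $B$ is a skeleton and $\rho$ is good, then, up to a negligible additive term,
\begin{equation}
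q_B(\rho)\leq\exp\Big(-\eps\sum_{x\in V}g\big((H\rho)_x\big)+8K\delta\eps n\Big)\,.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Set $u:=\exp(-(t+1-8K\delta)\eps n)$ and note that $u\geq\rme^{-n}$. We first claim that
\begin{equation}
\label{e:WZ}
W(a,b)\leq2\,\bbE\big(|\psi_a\psi_b|(Z_1+Z_2)\big)
\end{equation}
for some $[0,1]$-valued random variables $Z_1,Z_2$, each of mean at most $2u$.

In case (i) of Theorem~\ref{t:A}, apply Theorem~\ref{t:C} with $B=V$ and $F=1$. This gives~\eqref{e:WZ} with $Z_1=1_{\{\psi>0\}}$ and $Z_2=0$.

In case (ii), split $W(a,b)=\bbQ(\gamma\text{ covers }V)$ according to whether $R_B$ is good. To the part where it is not, apply Theorem~\ref{t:C} with the set $V$. To the other part, apply it with the skeleton $B$. This gives~\eqref{e:WZ} with
\[
Z_1=1_{\{\psi>0,\ \psi_B\text{ not good}\}}\,,\qquad
Z_2=q_B(\psi_B)\,1_{\{\psi_B>0,\ \psi_B\text{ good}\}}\,.
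\]
The mean of $Z_1$ is negligible. By~\eqref{e:cond}, $\langle H\psi,\one\rangle$ is a centered Gaussian of variance at most $\langle\one,G\one\rangle\leq n/\eps$. Hence
\begin{equation}
\bbE\exp\Big(-\eps\sum_xg\big((H\psi)_x\big)\Big)
\leq\exp\Big(-(1+h^2)\eps n+\tfrac12h^2\eps n\Big)=\rme^{-(t+1)\eps n}\,.
\end{equation}
Theorem~\ref{t:B} now gives $\bbE Z_2\leq2u$, and the claim follows.

Each $\psi_x$ has variance at most $1/\eps$, so $\bbE|\psi_a\psi_b|^n\leq\eps^{-n}(2n-1)!!\leq(n/\eps)^n$. By H\"older's inequality,
\[
W(a,b)\leq4\,(n/\eps)\,(2u)^{1-1/n}\leq22\,nu/\eps\,.
\]
This holds for every $b$. Since $\sum_b\sqrt{\pi(b)}\leq\sqrt n$ and $(1-\eps)^{-1}\leq\rme^{\eps+\eps^2}$, Markov's inequality and~\eqref{e:laplace} yield
\[
\bbP_a(\tcov\leq tn)\leq\frac{22\,n^{3/2}}{\sqrt{\pi(a)}}\exp\big(-(1-8K\delta-t\eps)\eps n\big)\,.
\]
For $t$ large we have $8K\delta+t\eps\leq t^{-1/40}$, and also $22\leq\sqrt n$ because $n\geq\rme^t$.
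\end{proof}

\subsection{Proof of Corollaries~\ref{c:2} and~\ref{c:3}}
The matching lower bound comes from the complete graph and is stated as Lemma~\ref{l:Kn} below.

\begin{proof}[Proof of Corollaries~\ref{c:2} and~\ref{c:3}]
For $t$ large and $n\geq\rme^t$, Theorem~\ref{t:1} and Lemma~\ref{l:Kn} give
\[
\big(1-t^{-1/40}\big)n\rme^{-t}-3\log n\ \leq\ -\log p_n(t)\ \leq\ (1+2/t)\,n\rme^{-t}+\log2\,.
\]
This proves Corollary~\ref{c:2}. For Corollary~\ref{c:3}, take $t=\log n-\log\log n-2$. Then $n\rme^{-t}=\rme^2\log n$, and $\rme^2>7$.
\end{proof}

\section{Preliminaries}
\label{s:3}

\subsection{Gaussian concentration}
We use the Gaussian Poincar\'e and concentration inequalities in the following form. See~\cite[Chapters~3 and~5]{BLM}.

\begin{lem}
\label{l:conc}
Let $\chi$ be a centered Gaussian vector whose covariance matrix has norm at most $v^2$, and let $\Phi$ be $\Lambda$-Lipschitz. Then $\Phi(\chi)$ has variance at most $\Lambda^2v^2$, and for $s\geq0$,
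\[
\bbP\big(\Phi(\chi)-\bbE\Phi(\chi)\geq s\big)\leq\exp\big(-s^2/(2\Lambda^2v^2)\big)\,.
\]
The same bound holds for the lower tail.
\end{lem}

\subsection{Coupon collecting}
The next lemma says that coupons which arrive in small batches are not much easier to collect than coupons which arrive one at a time.

\begin{lem}
\label{l:coupon}
Let $\cN$ be a Poisson process of finite intensity whose points are subsets of a finite set $U$, each of size at most $\ell$. Let $s_x$ be the total intensity of the sets containing $x$. Suppose that, for all $x\neq y$, the sets which contain $y$ but not $x$ have total intensity at least $r>0$. Then, with $\beta:=(1-\rme^{-r})^{-\ell}$,
\[
\bbP(\cN\text{ covers }U)\leq\exp\Big(-\sum_{x\in U}\rme^{-\beta s_x}\Big)\,.
\]
\end{lem}

We also record the classical lower bound.

\begin{lem}
\label{l:Kn}
For $t$ large and $n\geq\rme^t$, the simple random walk on the complete graph satisfies
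\[
\bbP_a(\tcov\leq tn)\geq\tfrac12\exp\big(-(1+2/t)\,n\rme^{-t}\big)\,.
\]
\end{lem}

\subsection{The Green function off a skeleton}
\begin{lem}
\label{l:green}
Let $B$ be a skeleton and $G^+:=G^S-I$. Then $G^+$ has row sums at most $4/\delta$ and entries in $[0,4\delta^3]$. Moreover, for all $v\in\bbR^V$,
\begin{equation}
\label{e:H}
|v-Hv|\leq(4/\delta)\,|(I-A)v|\,,\qquad|Hv|\leq(9/\delta)\,|v|\,.
\end{equation}
\end{lem}

\begin{proof}
Since $Y\subseteq B$, the bounds~\eqref{e:skel} hold on $S$. So $G^S=\sum_{k\geq0}A_{SS}^k$ has row sums at most $4/\delta$. As it is symmetric with nonnegative entries, its norm is also at most $4/\delta$. The bound on the entries follows from $G^+=G^SA_{SS}$. Finally, $v-Hv$ vanishes on $B$ and equals $G^S((I-A)v)_S$ on $S$, and $I-A$ has norm at most $2$.
\end{proof}

\section{From the walk to the field: Proof of Theorem~\ref{t:C}}
\label{s:4}
In this section $B$ is any subset of $V$ containing $a$ and $b$.

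\subsection{The isomorphism with excursion counts}
For $\zeta\in[0,1]^\cE$ and $x,y\in B$, let $C_\zeta(x,y)$ be the sum of $\zeta_ew(\gamma)$ over all $e\in\cE$ and all $\gamma\in e$ going from $x$ to $y$. This matrix is symmetric, and by~\eqref{e:J},
\begin{equation}
\label{e:quad}
\tfrac12\langle v,C_\zeta v\rangle=\sum_{e\in\cE}\zeta_eJ_e(v)\,,\qquad v\in\bbR^B\,.
\end{equation}
Write $C$ for the matrix with $\zeta\equiv1$. Cutting paths at their visits to $B$ gives $G_{BB}=\sum_{k\geq0}C^k$. Hence $C$, and therefore each $C_\zeta$, has spectral radius less than one. It also follows that $\psi_B$ has density $\Xi^{-1}\exp(-\frac12\langle v,(I-C)v\rangle)$, where $\Xi$ is the normalizing constant.

Define two measures on pairs $(N,\rho)$, with $N$ a finite multiset of excursions and $\rho\in(0,\infty)^B$:
\begin{equation}
\label{e:M}
M_0:=1_{\{\partial N=\emptyset\}}\,M\,,\qquad
M_1:=\rho_a\rho_b\,1_{\{\partial N=\{a\}\triangle\{b\}\}}\,M\,,
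\end{equation}
where
\[
M(N,\rmd\rho):=\frac{2^{|B|}}{\Xi}\,\rme^{-|\rho|^2/2}\prod_{e}\frac{J_e(\rho)^{N_e}}{N_e!}\,\rmd\rho
=2^{|B|}\,\bbP(\psi_B\in\rmd\rho)\,\bbP^\rho(N)\,.
\]
The last equality follows from~\eqref{e:quad}. For a path $\gamma$ from $a$ to $b$, let $N(\gamma)$ be the multiset of its excursions.

\begin{lem}
\label{l:iso}
$M_0$ is a probability measure, under which $\rho$ has the law of $(|\psi_x|:x\in B)$. Let $(\gamma,L)$ be chosen according to $\bbQ$ and, independently, $(N',\rho')$ according to $M_0$. Then
\[
\Big(N(\gamma)+N',\ \big(\sqrt{2L_x+(\rho'_x)^2}:x\in B\big)\Big)
\]
is distributed according to $M_1$.
\end{lem}

\begin{proof}
For $\kappa\in[0,\infty)^B$, viewed also as a diagonal matrix, let
\[
\widehat M_i(\zeta,\kappa):=\int\prod_e\zeta_e^{N_e}\,\exp\Big(-\tfrac12\sum_{x\in B}\kappa_x\rho_x^2\Big)\,\rmd M_i\,,\qquad i=0,1\,.
\]
Expand $\exp(\sum_e\zeta_eJ_e(v))$ as a sum over $N$, and sum over the $2^{|B|}$ choices of signs of $v$. Only the terms with $\partial N=\emptyset$ remain. If we first multiply by $v_av_b$, only those with $\partial N=\{a\}\triangle\{b\}$ remain. Therefore
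\begin{align*}
\widehat M_0(\zeta,\kappa)&=\Xi^{-1}\int_{\bbR^B}\rme^{-\frac12\langle v,(I+\kappa-C_\zeta)v\rangle}\rmd v\,,\\
\widehat M_1(\zeta,\kappa)&=\Xi^{-1}\int_{\bbR^B}v_av_b\,\rme^{-\frac12\langle v,(I+\kappa-C_\zeta)v\rangle}\rmd v
=(I+\kappa-C_\zeta)^{-1}(a,b)\;\widehat M_0(\zeta,\kappa)\,.
\end{align*}
The first line with $\zeta\equiv1$ proves the first assertion.

With $D:=(I+\kappa)^{-1}$ we have $(I+\kappa-C_\zeta)^{-1}=\sum_{k\geq0}(DC_\zeta)^kD$. The $(a,b)$ entry is the sum of $w(\gamma)$ over paths from $a$ to $b$, with a factor $\zeta_e$ for each excursion $e$ and a factor $(1+\kappa_x)^{-1}$ for each visit to $x\in B$. It therefore equals
\[
\bbQ\Big(\prod_e\zeta_e^{N_e(\gamma)}\exp\Big(-\sum_{x\in B}\kappa_xL_x\Big)\Big)\,.
\]
The second assertion follows from the uniqueness of Laplace transforms.
\end{proof}

\subsection{Removing the parity constraints}
Fix $\rho>0$. Let $\omega$ be a Poisson process on $\cE$ with intensity $2J(\rho)$. We realize $N$ by tossing a fair coin for each point of $\omega$ to decide whether it is kept.

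Call an excursion \emph{direct} if it consists of a single step. Give the points of $\omega$ independent labels, uniform on $[0,1]$ for direct excursions and uniform on $[1,2]$ for the others. Scan the points in increasing order of label, and accept a point if its endpoints are not yet joined by accepted points. When $\omega$ connects $B$, the accepted points form a spanning tree $\cT$ of $B$. This tree does not depend on the coins.

\begin{lem}
\label{l:parity}
We have $q_B(\rho)\leq1$. Moreover, for all $U\subseteq S$ and $k\geq0$,
\begin{multline}
\label{e:parity}
q_B(\rho)\leq\bbP^\rho\big(\omega\text{ connects }B,\ \cT\text{ visits more than }k\text{ vertices of }U\big)\\
+\max_{X\subseteq U,\,|X|\leq k}\bbP^\rho\big(N\text{ covers }U\setminus X\big)\,.
\end{multline}
\end{lem}

\begin{proof}
If $N$ connects $B$ and covers $S$, then $\omega$ connects $B$ and $\cT\cup(N\setminus\cT)$ covers $S$. The latter event is determined by the labelled process $\omega$ and the coins outside $\cT$. Condition on these. The map $\partial$ is a bijection from the subsets of $\cT$ to the subsets of $B$ of even size. So exactly one of the $2^{|B|-1}$ outcomes of the coins in $\cT$ gives $\partial N=\{a\}\triangle\{b\}$. Consequently
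\begin{equation}
\label{e:parity2}
q_B(\rho)\leq\bbP^\rho\big(\omega\text{ connects }B,\ \cT\cup(N\setminus\cT)\text{ covers }S\big)\leq1\,.
\end{equation}

For a labelled spanning tree $T$, let $\Gamma(T)$ be the set of labelled excursions whose endpoints coincide or are joined by points of $T$ with smaller labels. The scan applied to $T\cup\omega$ returns $T$ if and only if $\omega\subseteq\Gamma(T)$. Let $\nu$ be the intensity of the labelled process and $j:=|B|-1$. The multivariate Mecke equation~\cite[Chapter~4]{LP} gives, for measurable $\Phi\geq0$,
\[
\bbE\big(\Phi(\cT,\omega\setminus\cT)\,;\,\omega\text{ connects }B\big)
=\frac1{j!}\int\bbE\big(\Phi(T,\omega)\,;\,\omega\subseteq\Gamma(T)\big)\,\nu^{\otimes j}(\rmd T)\,,
\]
where the integral is over the $j$-tuples which form a spanning tree.

Thus, given $\cT$, the process $\omega\setminus\cT$ is Poisson with intensity $\nu$ restricted to $\Gamma(\cT)$. It follows that $N\setminus\cT$ is conditionally Poisson with intensity at most $J(\rho)$. Its conditional probability of covering any given set is therefore at most the unconditional probability that $N$ does. Using this in~\eqref{e:parity2}, with $X$ the part of $U$ visited by $\cT$, gives~\eqref{e:parity}.
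\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
The bound $q_B\leq1$ is part of Lemma~\ref{l:parity}. If $\gamma$ covers $V$, then $N(\gamma)$ connects $B$ and covers $S$, and so does $N(\gamma)+N'$ for any $N'$. By Lemma~\ref{l:iso}, the left hand side of~\eqref{e:comp} is therefore at most
\[
\int F(\rho)\,1_{\{N\text{ connects }B\text{ and covers }S\}}\,\rmd M_1\,.
\]
By~\eqref{e:M} and the definition of $q_B$, this is the right hand side of~\eqref{e:comp}.
\end{proof}

\section{Step A: Proof of Theorem~\ref{t:A}}
\label{s:5}

\subsection{Entropic repulsion}
Write $\psi=\varphi+\chi$, where $\varphi$ and $\chi$ are independent centered Gaussian vectors with covariances $(G-t^2)_+$ and $\min(G,t^2)$ respectively. These functions are applied to the eigenvalues of $G$. Let $\sigma_x^2$ be the variance of $\chi_x$.

Every eigenvalue $\mu$ of $A$ lies in $(-1,1)$, and so satisfies $\min((1-\mu)^{-1},t^2)\geq1+\mu+\mu^2/2$. Since $A(x,x)\geq0$,
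\begin{equation}
\label{e:sigma}
\sigma_x^2\geq1+\tfrac12A^2(x,x)\geq1\,.
\end{equation}
Set $h_0:=\sqrt{2t-14\log t}$ and define the event
\begin{equation}
E:=\Big\{\sum_{x\in V}(h_0\sigma_x-\varphi_x)_+\leq n/t\Big\}\,.
\end{equation}

\begin{lem}
\label{l:rep}
The probability $\bbP(\{\psi>0\}\setminus E)$ is negligible.
\end{lem}

\begin{proof}
Condition on a value of $\varphi$ for which $E$ fails, and let $\Delta:=|(\varphi+\chi)_-|$. This is a $1$-Lipschitz function of $\chi$ which vanishes when $\psi>0$.

For each $x$, the event $\chi_x\leq-h_0\sigma_x$ has probability at least $\rme^{-h_0^2/2}/(3h_0)\geq\eps t^6$. On this event $(\varphi_x+\chi_x)_-\geq(h_0\sigma_x-\varphi_x)_+$. By the Cauchy--Schwarz inequality,
\[
\bbE(\Delta^2\,|\,\varphi)\geq\eps t^6\sum_x(h_0\sigma_x-\varphi_x)_+^2\geq t^4\eps n\,.
\]
The variance bound in Lemma~\ref{l:conc} gives $\bbE(\Delta\,|\,\varphi)^2\geq t^4\eps n-t^2$. The tail bound there then gives $\bbP(\Delta=0\,|\,\varphi)\leq\exp(\frac12-\frac12t^2\eps n)$.
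\end{proof}

This settles the problem unless the chain is close to mean field, in the following sense.

\begin{lem}
\label{l:dich}
If alternative (i) of Theorem~\ref{t:A} fails, then
\begin{equation}
\label{e:mf}
\sum_x\sigma_x\leq2n\,,\qquad\sum_xA^2(x,x)\leq3\delta^{16}n\,,\qquad|(I-A)\one|^2\leq5\delta^{16}n\,.
\end{equation}
\end{lem}

\begin{proof}
Let
\[
\Theta:=\Big(\frac1n\sum_x\sigma_x\Big)^2\cdot\frac{n}{\eps\langle\one,G\one\rangle}\,.
\]
Both factors are at least one. On $E$ we have $\langle\varphi,\one\rangle\geq(h_0-1/t)\sum_x\sigma_x$. The variance of $\langle\varphi,\one\rangle$ is at most $\langle\one,G\one\rangle$, and $(h_0-1/t)^2/2\geq t-8\log t$. Hence
\[
\bbP(E)\leq\exp\big(-(t-8\log t)\,\Theta\,\eps n\big)\,.
\]
If $\Theta>1+t^{-1/2}$, this and Lemma~\ref{l:rep} give (i). So both factors in $\Theta$ are at most $1+t^{-1/2}=1+\delta^{16}$.

The bound on the first factor gives $\sum_x(\sigma_x-1)\leq\delta^{16}n/2$. Since $A^2(x,x)\leq1$, \eqref{e:sigma} implies $\sigma_x-1\geq A^2(x,x)/5$. The first two claims follow.

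The bound on the second factor gives $\langle\one,(I-\eps G)\one\rangle\leq\delta^{16}n$. Each eigenvalue $\lambda$ of $I-A$ lies in $[\eps,2]$, so
\[
\lambda^2\leq2\lambda=2\eps+2\lambda(1-\eps/\lambda)\leq2\eps+4(1-\eps/\lambda)\,.
\]
Thus $|(I-A)\one|^2\leq(2\eps+4\delta^{16})n$, which gives the third claim.
\end{proof}

\subsection{Construction of a skeleton}
\begin{lem}
\label{l:skel}
If~\eqref{e:mf} holds, then a skeleton exists.
\end{lem}

\begin{proof}
Call $x$ \emph{regular} if $|(A\one)_x-1|\leq\delta^4$ and $A^2(x,x)=\sum_yA(x,y)^2\leq\delta^8$. By~\eqref{e:mf}, at most $8\delta^8n$ vertices are not regular.

Let $B_0$ contain each vertex independently with probability $\delta$. For regular $x$, the variable $(A\one_{B_0})_x$ has mean at least $3\delta/4$ and variance at most $\delta^9$. By Chebyshev's inequality, it is less than $\delta/2$ with probability at most $16\delta^7$.

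Let $Y$ be the set of all $x$ which are not regular or have $(A\one_{B_0})_x<\delta/2$. Then $\bbE|Y|\leq\delta^6n/4$. By Markov's inequality, some realization has $|B_0|\leq2\delta n$ and $|Y|\leq\delta^6n$. Take $B:=B_0\cup Y\cup\{a,b\}$. Since $n\geq\rme^t$, we have $|B|\leq3\delta n$. For $x\notin Y$, the first two bounds in~\eqref{e:skel} are immediate, and $(A\one_S)_x\leq1+\delta^4-\delta/2\leq1-\delta/4$.
\end{proof}

\subsection{A positive field is good}
\begin{proof}[Proof of Theorem~\ref{t:A}]
Suppose that (i) fails. By Lemmas~\ref{l:dich} and~\ref{l:skel}, \eqref{e:mf} holds and there is a skeleton $B$.

The covariance of $(I-A)\varphi$ has eigenvalues $\lambda^2(\lambda^{-1}-t^2)_+\leq t^{-2}$. By Lemma~\ref{l:conc}, the event
\[
E':=\big\{|(I-A)\varphi|\leq2\sqrt n/t\big\}
\]
fails with probability at most $\rme^{-n/2}$. In view of Lemma~\ref{l:rep}, we may condition on a value of $\varphi$ for which $E$ and $E'$ hold. It remains to show that each condition in~\eqref{e:good} then fails for $\psi_B$ with negligible probability.

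We start with the first condition. The sum $\sum_x|\chi_x|$ has mean at most $2n$ and is $\sqrt n$-Lipschitz. So it is at most $3n$, except with probability $\exp(-n/(2t^2))$. If $\psi_x<h/2$, then $\varphi_x<3h/4$ or $|\chi_x|>h/4$. On $E$ there are at most $n/t$ vertices of the first kind, because $h_0-3h/4\geq1$. There are at most $12n/h$ of the second kind. The total is less than $\delta^6n$.

For the second condition, note that $f-g=g_--(g-K)_+$ is $h$-Lipschitz. Let $\xi$ be a centered Gaussian variable and $s\in\bbR$. By the symmetry of $\xi$,
\[
\bbE(f-g)(s+\xi)=\bbE\big(h\xi-g(s)\big)_+-\bbE\big(h\xi+g(s)-K\big)_+\geq-\big(2g(s)-K\big)_+\,.
\]
Since $g(h_0)=1+h(h-h_0)\leq1+h^2-h_0^2\leq K/2$, the right hand side is at least $-2h(h_0-s)_+$.

Apply this with $s=(H\varphi)_x$ and $\xi=(H\chi)_x$. By $E$, $E'$ and~\eqref{e:H},
\[
\sum_x\big(h_0-(H\varphi)_x\big)_+\leq\frac nt+\sqrt n\,|\varphi-H\varphi|\leq\frac{9n}{\delta t}\,.
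\]
Hence $\sum_x(f-g)((H\psi)_x)$ has conditional mean at least $-18hn/(\delta t)\geq-\delta n/2$. By~\eqref{e:H}, it is a Lipschitz function of $\chi$ with constant $9h\sqrt n/\delta$. Lemma~\ref{l:conc} shows that it is less than $-\delta n$ with probability at most $\exp(-c\delta^4n/t^3)$, which is negligible.
\end{proof}

\section{Step B: Proof of Theorem~\ref{t:B}}
\label{s:6}
Fix a skeleton $B$ and a good $\rho$. All probabilities in this section refer to $\bbP^\rho$. Put
\[
m:=H\rho\geq0\,,\qquad S^*:=\{x\in S:\ m_x\leq2h\}\,.
\]
Let $\ell(e)$ be the number of visits of the excursion $e$ to $S^*$. Call $e$ \emph{long} if $\ell(e)>\delta^{-2}$, and \emph{short} otherwise.

By~\eqref{e:J}, $J=J(\rho)$ is obtained by giving each oriented path $\gamma\in e$ the mass $\frac12\rho_{e^-}\rho_{e^+}w(\gamma)$. For $x_1,\dots,x_k\in S$, count the tuples $i_1<\dots<i_k$ with $\gamma_{i_j}=x_j$ for all $j$. Cutting $\gamma$ at these times shows that the integral of this count is
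\begin{equation}
\label{e:mom}
\tfrac12\,m_{x_1}G^+(x_1,x_2)\cdots G^+(x_{k-1},x_k)\,m_{x_k}\,.
\end{equation}

\subsection{Long excursions}
\begin{lem}
\label{l:long}
Except with negligible probability, the long excursions of $\omega$ visit at most $\delta n$ vertices of $S^*$. The same then holds for $N\subseteq\omega$.
\end{lem}

\begin{proof}
Summing~\eqref{e:mom} over $x_1,\dots,x_k\in S^*$ and using Lemma~\ref{l:green}, we get
\[
\sum_eJ_e\binom{\ell(e)}k\leq4tn\,(4/\delta)^{k-1}\,,\qquad k\geq1\,.
\]
Multiply by $(\delta/8)^k$ and sum over $k$. As $\rme^{\delta/10}\leq1+\delta/8$, this gives $\sum_eJ_e(\rme^{\delta\ell(e)/10}-1)\leq\delta tn$. Since $z-1\leq(z^2-1)/z$ for $z\geq1$,
\[
\sum_{e\text{ long}}2J_e\big(\rme^{\delta\ell(e)/20}-1\big)\leq2\delta tn\,\rme^{-1/(20\delta)}\leq\delta^2n/40\,.
\]
The left hand side is $\log\bbE\,\rme^{\delta\Sigma/20}$, where $\Sigma$ is the sum of $\ell(e)$ over the long points of $\omega$. By Markov's inequality, $\bbP(\Sigma>\delta n)\leq\exp(-\delta^2n/40)$.
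\end{proof}

\subsection{The spanning tree is small}
\begin{lem}
\label{l:tree}
The probability that $\omega$ connects $B$ and $\cT$ visits more than $2\delta n$ vertices of $S^*$ is negligible.
\end{lem}

\begin{proof}
Let $k_0$ be the number of components of the graph on $B$ formed by the direct points of $\omega$. These points are scanned first, so $\cT$ has exactly $k_0-1$ points which are not direct. Direct excursions do not visit $S$. Hence the short points of $\cT$ visit at most $\delta^{-2}k_0$ vertices of $S^*$. By Lemma~\ref{l:long}, it suffices to show that $\bbP(k_0>\delta^3n)$ is negligible.

Assign each direct point of $\omega$ with distinct endpoints to one of these endpoints, uniformly and independently. The numbers of points between $x$ and $y$ assigned to $x$ are then independent over the ordered pairs $(x,y)$, and Poisson with mean $A(x,y)\rho_x\rho_y$. Let $d_x$ be the number of $y\neq x$ for which there is such a point. The variables $d_x$ are independent. The component of $x$ has at least $1+d_x$ vertices, so
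\begin{equation}
\label{e:k0}
k_0\leq\sum_{x\in B}\frac1{1+d_x}\,.
\end{equation}

Let $B^-:=\{x\in B:\rho_x<h/2\}$, so that $|B^-|\leq\delta^6n$ by~\eqref{e:good}. Let $B'$ be the set of $x\in B\setminus(Y\cup B^-)$ with $(A\one_{B^-})_x\leq\delta/4$. Since $|A\one_{B^-}|^2\leq\delta^6n$,
\[
|B\setminus B'|\leq2\delta^6n+16\delta^4n\leq18\delta^4n\,.
\]
For $x\in B'$ and $y\in B\setminus B^-$ we have $\rho_x\rho_y\geq t/2\geq\delta^{-4}$ and $\delta^{-4}A(x,y)\leq1$. Using $1-\rme^{-z}\geq z/2$ on $[0,1]$ and~\eqref{e:skel},
\[
\bbE d_x\geq\tfrac12\delta^{-4}\sum_{y\in B\setminus B^-,\ y\neq x}A(x,y)
\geq\tfrac12\delta^{-4}\big(\delta/2-\delta/4-\delta^4\big)\geq\frac1{10\delta^3}\,.
\]
As $d_x$ is a sum of independent indicators,
\[
\bbE\frac1{1+d_x}=\int_0^1\bbE z^{d_x}\,\rmd z\leq\int_0^1\rme^{-(1-z)\bbE d_x}\,\rmd z\leq10\delta^3\,.
\]
Since $|B|\leq3\delta n$, the sum in~\eqref{e:k0} has mean at most $48\delta^4n\leq\delta^3n/2$. It has at most $n$ independent terms, all in $[0,1]$. Hoeffding's inequality gives $\bbP(k_0>\delta^3n)\leq\exp(-\delta^6n/2)$.
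\end{proof}

\subsection{Collecting the remaining vertices}
\begin{proof}[Proof of Theorem~\ref{t:B}]
Apply Lemma~\ref{l:parity} to $S^*$ with $k=2\delta n$. The first term in~\eqref{e:parity} is negligible by Lemma~\ref{l:tree}. In the second term, condition on the long excursions of $N$, which are independent of the short ones, and use Lemma~\ref{l:long}. Up to a negligible term, we obtain
\begin{equation}
\label{e:red}
q_B(\rho)\leq\max_U\,\bbP\big(\text{the short excursions of }N\text{ cover }U\big)\,,
\end{equation}
where the maximum is over $U\subseteq S^*$ with $|S^*\setminus U|\leq3\delta n$.

Fix such a $U$. The intersections of the short excursions with $U$ form a Poisson process of sets of size at most $\delta^{-2}$. By~\eqref{e:mom}, the sets containing $x$ have intensity at most $m_x^2/2$. By~\eqref{e:mom} and Lemma~\ref{l:green}, those containing both $x$ and $y\neq x$ have intensity at most
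\[
m_xm_yG^+(x,y)\leq32\delta^3t\leq t/4\,.
\]
Add an independent Poisson process of singletons, so that the total intensity at each $x\in U$ becomes exactly
\[
s_x:=\max\big(m_x^2/2,\ t/2\big)\leq4t\,.
\]
This can only increase the probability of covering $U$. Lemma~\ref{l:coupon} now applies with $\ell=\delta^{-2}$ and $r=t/4$. For these values $\beta\leq1+t^{-2}$, and so $\rme^{-\beta s_x}\geq(1-\delta)\rme^{-s_x}$.

We claim that $\rme^{-s_x}\geq\eps f(m_x)$. If $s_x=t/2$, this holds because $\rme^{t/2}\geq K$. Otherwise $m_x\geq1$. The function $s\mapsto\rme^{t-s^2/2}$ is positive and convex on $[1,\infty)$, and $g$ is its tangent at $h$. It is therefore at least $g_+\geq f$ there, which proves the claim.

The probability in~\eqref{e:red} is thus at most $\exp(-(1-\delta)\eps\sum_{x\in U}f(m_x))$. Now $f(m_x)=0$ on $S\setminus S^*$, the set $B\cup(S^*\setminus U)$ has at most $6\delta n$ elements, and $0\leq f\leq K$. Together with~\eqref{e:good}, this gives
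\[
(1-\delta)\sum_{x\in U}f(m_x)\ \geq\ \sum_{x\in V}f(m_x)-7K\delta n\ \geq\ \sum_{x\in V}g(m_x)-8K\delta n\,,
\]
and the theorem follows.
\end{proof}

\appendix
\section{Appendix: Proofs of the coupon collector estimates}
\label{s:A}

The first proof is modeled on the Boppana--Spencer proof of Janson's inequality~\cite{BS}. It uses the Harris inequality, which says that increasing events of a Poisson process are positively correlated~\cite[Chapter~20]{LP}.

\begin{proof}[Proof of Lemma~\ref{l:coupon}]
Fix $x\in U$ and $U'\subseteq U\setminus\{x\}$. Split $\cN$ into the independent processes $\cN_1$ and $\cN_0$ of the sets which do and do not contain $x$. By the Harris inequality, for every $X\subseteq U'$,
\[
\bbP(\cN_0\text{ covers }U')\geq(1-\rme^{-r})^{|X|}\,\bbP(\cN_0\text{ covers }U'\setminus X)\,.
\]
Condition on $\cN_1$ and take for $X$ the part of $U'$ which it covers. Then $|X|\leq\ell|\cN_1|$, where $|\cN_1|$ is Poisson with mean $s_x$. Hence
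\[
\bbP(\cN\text{ covers }U')\leq\bbP(\cN_0\text{ covers }U')\,\bbE\beta^{|\cN_1|}
=\bbP(\cN_0\text{ covers }U')\,\rme^{(\beta-1)s_x}\,.
\]
It follows that
\[
\bbP(\cN\text{ covers }U'\text{ but not }x)=\rme^{-s_x}\,\bbP(\cN_0\text{ covers }U')
\geq\rme^{-\beta s_x}\,\bbP(\cN\text{ covers }U')\,.
\]
So adding $x$ to $U'$ multiplies the probability of covering by at most $1-\rme^{-\beta s_x}$. Adding the elements of $U$ one at a time proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Kn}]
On the complete graph, $\tcov$ has the law of the number of uniform draws needed to collect $n-1$ coupons. Let $s:=t-1/t$, and let $Z$ be an independent Poisson variable with mean $s(n-1)$. Then
\[
\bbP(\tcov\leq Z)=(1-\rme^{-s})^{n-1}\geq\exp\big(-(1+2/t)\,n\rme^{-t}\big)\,.
\]
The Chernoff bound gives $\bbP(Z>tn)\leq\exp(-n/(2t^3))$. For $t$ large and $n\geq\rme^t$, this is at most half of the right hand side above. Subtracting it completes the proof.
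\end{proof}

\end{document}
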